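\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem*{Main}{Main Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\begin{document}

\title{A short proof of additive approximation by cacti}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Papasoglu and Swenson showed that a geodesic metric space without $c$-fat
theta curves is $(1,K)$-quasi-isometric to a cactus graph, with $K$ depending
only on $c$. We give a short self-contained proof, in which two direct
constructions of theta curves and a parity count replace the theory of metric
relaxed minors. It gives $K=63c+42$.
\end{abstract}

\maketitle

\section{Introduction}

A connected graph is a \emph{cactus} if distinct simple cycles in it never
share two vertices. All our graphs have edges of length one, and they need not
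be locally finite. A \emph{$(1,K)$-quasi-isometry} is a map of metric spaces
which changes each distance by at most $K$ and has $K$-dense image.

We write $N_t(A)$ for the closed $t$-neighbourhood of a set $A$. Following
\cite{PS}, we say that non-empty connected sets $A,B$ and three paths
$q_1,q_2,q_3$ from $A$ to $B$ form a \emph{$c$-fat theta curve}, where $c>0$,
if $d(A,B)>3c$ and the three sets $q_i\setminus(N_c(A)\cup N_c(B))$ are at
distance greater than $c$ from one another.

Kerr \cite{Kerr} showed that geodesic spaces quasi-isometric to trees are
$(1,K)$-quasi-isometric to trees. For cacti, quasi-isometries with a
multiplicative error were constructed by
Chepoi--Dragan--Newman--Rabinovich--Vax\`es \cite{CDNRV} when metric relaxed
$K_{2,3}$-minors are excluded, and by Fujiwara--Papasoglu \cite{FP} when fat
theta curves are excluded; see also \cite{AJKW}. Papasoglu--Swenson \cite{PS}
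removed the multiplicative error. More recently Chakraborty--Vax\`es \cite{CV}
obtained additive approximations of finite graphs with no fat $K_{2,t}$-minor
by graphs with no $K_{2,t}$-minor. Their proof builds on the partition theorem
of Albrechtsen--Distel--Georgakopoulos \cite{ADG} and on bounds for strong
isometric path complexity.

We give a simpler proof of the theorem of Papasoglu--Swenson, in the following
explicit form.

\begin{Main}
Let $c>0$, and let $X$ be a geodesic metric space with no $c$-fat theta curve.
Then there is a $(1,63c+42)$-quasi-isometry from $X$ to a cactus.
\end{Main}

As explained in \cite{PS}, it follows that a geodesic space quasi-isometric to
a cactus is $(1,K)$-quasi-isometric to one, for some $K$.

We keep the outline of \cite{PS}. Spheres about a basepoint are partitioned
into clusters, as in \cite{BCD,CD}, and each large cluster is cut into two
cells, as in \cite{CDNRV}. Collapsing the cells, and lifting geodesics of the
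quotient with three bounded jumps, are ideas of \cite{PS}. Lemmas~\ref{L:three}
and~\ref{L:split} are versions of statements in \cite{CDNRV}, and a bound on
the number of components attached to the same sets, in the spirit of
Lemma~\ref{L:separator}, is also used in \cite{ADG}.

The simplification lies in showing that the quotient is a cactus. For this,
\cite{PS} converts metric relaxed minors into fat theta curves and then imports
Propositions~4 and~5 and Lemmas~9--11 of \cite{CDNRV}. It distinguishes small,
bifocal and big clusters, and proves that every path of big clusters is finite
and closes up to a cycle. We avoid these steps by two observations. First, a
cluster separates the space, so paths in different complementary components are
automatically far apart away from the cluster. This gives the one
non-branching property we need, directly from the definition of a fat theta
curve. Second, at most two edges of the quotient lie over each edge of the tree
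of clusters, so a cycle uses both or neither. Counting degrees then determines
all the cycles. No outside result is used in the proof.

\section{Two coarse obstructions}\label{S:obstructions}

Fix $X$ and $c$ as in the Main Theorem, and set
\[
        r=7c+4.
\]
Let $G$ be the graph on the vertex set $X$ in which distinct points are
adjacent if they are at distance at most $1$. We call paths in $G$
\emph{chains}; the letter $d$, diameters and neighbourhoods $N_t$ always refer
to the metric of $X$. A geodesic from $x$ to $y$ can be subdivided into a chain
of length $\lceil d(x,y)\rceil$, so this number is the distance from $x$ to $y$
in $G$. Conversely, joining consecutive vertices of a chain by geodesics gives
a path in $X$, its \emph{trace}. Each point of the trace is within $1/2$ of a
vertex of the chain.

Choose $v\in X$ and call $\lceil d(v,x)\rceil$ the \emph{height} of $x$.
Adjacent points differ in height by at most one. From every point there is a
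\emph{descending} chain to $v$, that is, one whose height drops by one at each
step. Let $G_n$ be the subgraph of $G$ induced by the points of height at
least $n$.

The hypothesis on $X$ enters only through the next two lemmas.

\begin{Lem}\label{L:three}
Among any three points of height $n$ in one component of $G_n$, some two are
at distance at most $r$.
\end{Lem}

\begin{proof}
Suppose that $x_1,x_2,x_3$ are such points with all distances greater than $r$.
Then $2n>r$, so $\rho=n-3c-2$ is positive. Let $A=N_\rho(v)$, and let $B$ be
the union of the traces of two chains in $G_n$ joining $x_1$ to $x_2$ and to
$x_3$. Both sets are connected. Points of $B$ are more than $n-3/2$ from $v$,
so $d(A,B)\geq 3c+1/2$. Let $q_i$ be the final segment of a geodesic from $v$
to $x_i$, starting at distance $\rho$ from $v$. It joins $A$ to $B$ and has
length at most $3c+2$. Hence, for $i\neq j$,
\[
        d(q_i,q_j)\geq d(x_i,x_j)-(6c+4)>c,
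\]
and we have found a $c$-fat theta curve.
\end{proof}

\begin{Lem}\label{L:separator}
Let $A,B\subset X$ be connected sets with $d(A,B)>3c$, and let
$C\subset A\cup B$. Then at most two components of $G-C$ meet both $A$ and $B$.
\end{Lem}

\begin{proof}
Suppose that three components $U_1,U_2,U_3$ do, and let $q_i$ be the trace of a
chain in $U_i$ from $A$ to $B$. Take $s\in q_i$ and $t\in q_j$ outside
$N_c(A)\cup N_c(B)$, with $i\neq j$. The point $s$ is not in $C$ and is equal
or adjacent to a vertex of $U_i$, so $s\in U_i$. Likewise $t\in U_j$. A
geodesic from $s$ to $t$ subdivides into a chain, so it contains a point
$z\in C$. Thus $d(s,t)=d(s,z)+d(z,t)>2c$, and $A,B,q_1,q_2,q_3$ form a $c$-fat
theta curve.
\end{proof}

\section{The layering partition and split clusters}\label{S:clusters}

\subsection{The tree of clusters}

The points of height $n$ in a component $U$ of $G_n$ form a \emph{cluster} $C$
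of height $n$, and we write $U=U(C)$. If $D$ is a cluster of height $n+1$,
there is exactly one cluster $C$ of height $n$ with $U(D)\subset U(C)$. We call
$C$ the \emph{parent} of $D$, and $D$ a \emph{child} of $C$. Joining each
cluster other than $\{v\}$ to its parent gives a tree $T$.

The ends of an edge of $G$ lie in one component of $G_n$, where $n$ is the
smaller of their heights. Hence every edge of $G$ lies within a cluster or
joins a cluster to its parent. In particular, if $D$ is a child of $C$, then
each point of $D$ has a neighbour in $C$. Moreover $U(D)$ is a component of
$G-C$: a neighbour of $U(D)$ outside $U(D)$ has the height of $C$ and lies in
$U(C)$, so it belongs to $C$.

\subsection{Split clusters}

Call a cluster $C$ \emph{split} if it contains points $a,b$ with
$d(a,b)>3r+2$. Fix such a pair, and define the \emph{halves} of $C$ to be
$C\cap N_r(a)$ and $C\cap N_r(b)$. They cover $C$, by Lemma~\ref{L:three}
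applied to $a$, $b$ and any point of $C$. For $x,y\in C$ we have
\begin{equation}\label{E:gap}
\begin{aligned}
 d(x,y)&>r+2 &&\text{if $x,y$ lie in different halves,}\\
 d(x,y)&\leq r &&\text{if $x,y$ lie in the same half.}
\end{aligned}
\end{equation}
The first line is the triangle inequality. The second follows from the first
by applying Lemma~\ref{L:three} to $x$, $y$ and a point of the other half.

A \emph{cell} is an unsplit cluster or a half of a split cluster. The cells
partition $X$, and each has diameter at most $3r+2$. Two distinct cells or
clusters are \emph{adjacent} if an edge of $G$ joins them.

\begin{Lem}\label{L:split}
Let $C$ be a split cluster.
\begin{enumerate}
\item If $D$ is a split child of $C$, adjacency is a bijection between the
halves of $D$ and the halves of $C$.
\item At most one child of $C$ is adjacent to both halves of $C$.
\end{enumerate}
\end{Lem}

\begin{proof}
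(1) Let $x,y\in D$, possibly equal, and let $x',y'\in C$ be any neighbours of
$x,y$ respectively. Then $|d(x,y)-d(x',y')|\leq2$. By \eqref{E:gap}, the points
$x,y$ lie in the same half of $D$ if and only if $x',y'$ lie in the same half
of $C$.

(2) Let $a,b$ be the pair chosen for $C$. The balls $A=N_{r+1}(a)$ and
$B=N_{r+1}(b)$ are connected, they cover $C$, and $d(A,B)>r>3c$. If distinct
children $D,D'$ are adjacent to both halves, then $U(D)$ and $U(D')$ are two
components of $G-C$ meeting both $A$ and $B$. The component containing $v$ is a
third, since descending chains join $v$ to neighbours of $a$ and of $b$ without
meeting $C$. This contradicts Lemma~\ref{L:separator}.
\end{proof}

\section{The cactus of cells}\label{S:cactus}

\subsection{Cycles in the quotient}

Let $Q$ be the simple graph whose vertices are the cells, with the adjacency
just defined, and let $p:X\to Q$ send each point to its cell. The graph $Q$ is
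connected because $G$ is. The two halves of a cluster are not adjacent, by
\eqref{E:gap}. So each edge of $Q$ joins a cell of some cluster to a cell of
its parent, and we say that it lies \emph{over} the corresponding edge of $T$.

Over each edge of $T$ lie one or two edges of $Q$. This is clear if one of its
ends is unsplit, and is Lemma~\ref{L:split}(1) otherwise. Call the edge of $T$
\emph{double} if there are two. The same two cases show that
\begin{itemize}
\item[(a)] if a split cluster is an end of a double edge, each of its halves
meets exactly one of the two edges over it;
\item[(b)] each half has exactly one neighbour of smaller height in $Q$.
\end{itemize}
By (a) and Lemma~\ref{L:split}(2),
\begin{itemize}
\item[(c)] a split cluster is joined by a double edge to at most one child.
\end{itemize}

\begin{Prop}\label{P:cactus}
Every simple cycle of $Q$ consists of all the edges over a path of double edges
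in $T$. Height is monotone along this path, its ends are unsplit, and its
interior clusters are split. Moreover, $Q$ is a cactus.
\end{Prop}

\begin{proof}
Let $Z$ be a simple cycle, and let $S$ be its image in $T$, a finite tree. The
edges over a given edge of $T$ form an edge cut of $Q$, so $Z$ contains an even
number of them. Hence all edges of $S$ are double, and $Z$ consists of all the
edges over $S$.

Let $C$ be a cluster of degree $k$ in $S$. If $C$ is unsplit, it has degree
$2k$ in $Z$, so $k=1$. If $C$ is split, each of its halves has degree $k$ in
$Z$ by (a), so $k=2$. Thus $S$ is a path with unsplit ends and split interior
clusters. By (c), the neighbours in $S$ of an interior cluster $C$ must be its
parent and the unique child joined to $C$ by a double edge. Therefore height is
monotone along $S$. We can also recover $S$ from any one interior cluster, by
following these forced edges in both directions until we reach unsplit
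clusters.

Now let two simple cycles share two vertices. If one of these vertices is a
half, the corresponding paths in $T$ share an interior cluster. Otherwise they
have the same ends. In both cases the paths coincide, and so do the cycles.
\end{proof}

\subsection{Lifting geodesics}

A path in $Q$ \emph{lifts} if it is the image under $p$ of a chain of the same
length. Every edge lifts, and so do subpaths and reversals of paths that lift.

By Proposition~\ref{P:cactus}, the highest and lowest vertices of a simple
cycle divide it into two \emph{sides} of equal length. Each side descends from
the highest vertex to the lowest, and its interior vertices are halves.
\emph{Each side lifts}: lift its top edge, and continue along any descending
chain. By (b), the image of this chain follows the side all the way down.

\begin{Thm}\label{T:distance}
For all $x,y\in X$,
\[
        d_Q(p(x),p(y))-1\leq d(x,y)\leq d_Q(p(x),p(y))+3(3r+2).
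\]
\end{Thm}

\begin{proof}
The first inequality holds because $p$ takes a chain of length
$\lceil d(x,y)\rceil$ to a walk of at most that length.

For the second, let $\alpha$ and $\beta$ be the images of descending chains
from $x$ and from $y$ to $v$. They are geodesics, since every edge of $Q$
changes height by one. Let $\gamma$ be a geodesic from $p(x)$ to $p(y)$. Let
$u$ be the last vertex of $\gamma$ on $\alpha$, and let $w$ be the first vertex
of $\gamma$, from $u$ onwards, on $\beta$. Write $\delta$ for the part of
$\gamma$ from $u$ to $w$.

We claim that $\delta$ is a concatenation of two paths which lift, allowing
paths of length zero. This is clear if $\delta$ has length at most one.
Otherwise, since its interior avoids the connected graph $\alpha\cup\beta$, it
forms a simple cycle together with a path from $u$ to $w$ in
$\alpha\cup\beta$. Being a geodesic, $\delta$ is no longer than a side of this
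cycle, so its interior does not contain both the highest and the lowest vertex.
Thus $\delta$ consists of at most two subpaths of sides, which proves the
claim.

Follow $\alpha$ from $p(x)$ to $u$, then the two pieces of $\delta$, then
$\beta$ backwards from $w$ to $p(y)$. These four paths have total length
$d_Q(p(x),p(y))$. They lift to four chains, the first starting at $x$ and the
last ending at $y$. At each of the three junctions, the end of one chain and
the start of the next lie in the same cell, so they are at most $3r+2$ apart.
The triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The graph $Q$ is a cactus by Proposition~\ref{P:cactus}. The image of $p$
contains every vertex of $Q$, so it is $1/2$-dense. By
Theorem~\ref{T:distance}, $p$ changes distances by at most $3(3r+2)=63c+42$.
\end{proof}

\end{document}
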